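\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restate-odd}{Theorem~\ref{thm-odd}}
\newtheorem*{restate-pp}{Theorem~\ref{thm-pp}}

\title{Odd holes, bicliques, and polynomial $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour bounded the chromatic number of odd-hole-free graphs by a doubly exponential function of the clique number, and it is an open problem whether a polynomial suffices. We show that a polynomial does suffice once any complete bipartite graph is also excluded as an induced subgraph, and that its degree can be chosen independently of the excluded graph. More precisely, there is an absolute constant $\delta>0$ such that every odd-hole-free graph $G$ has a clique of size $t$ or an induced $K_{t,t}$, for some $t\geq\chi(G)^{\delta}$. This follows from a structural result: an odd-hole-free graph with no $K_{s,s}$ subgraph can be partitioned into $O(s^4)$ perfect graphs, and hence can be colored with $O(s^5)$ colors. The proof rests on a decomposition theorem valid for all graphs. As a second application, we show that every $\chi$-bounded hereditary class of (pyramid, prism, $K_{t,t}$)-free graphs is polynomially $\chi$-bounded.
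\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and simple. A graph $G$ {\em contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$, and otherwise $G$ is {\em $H$-free}. A class of graphs is {\em hereditary} if it is closed under isomorphism and induced subgraphs. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A hereditary class is {\em $\chi$-bounded} if, for some function $f$, all its members satisfy $\chi(G)\leq f(\omega(G))$. It is {\em polynomially $\chi$-bounded} if $f$ can be chosen to be a polynomial.

A {\em hole} is an induced cycle of length at least four, and an {\em antihole} is an induced subgraph whose complement is such a cycle. In both cases, the {\em length} is the number of vertices, and the hole or antihole is {\em odd} if its length is odd. A {\em theta} is a subdivision of $K_{2,3}$. A {\em pyramid} consists of a triangle and three paths joining its three vertices to a further vertex; the paths share only this last vertex, and at most one of them has length one. A {\em prism} consists of two disjoint triangles joined by three disjoint paths. Together with wheels, these three families are known as {\em Truemper configurations}.

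A graph is {\em perfect} if $\chi=\omega$ holds for each of its induced subgraphs. We shall use the Strong Perfect Graph Theorem.

\begin{theorem}\cite{SPGT}\label{thm-spgt}
A graph is perfect if and only if it contains neither an odd hole nor an odd antihole.
\end{theorem}

Gy\'arf\'as~\cite{Gyarfas} conjectured that excluding odd holes alone is enough for $\chi$-boundedness, and Scott and Seymour confirmed this.

\begin{theorem}\cite{OddHoles}\label{thm-ss}
Every odd-hole-free graph $G$ satisfies $\chi(G)\leq 2^{2^{\omega(G)+2}}$.
\end{theorem}

The known lower bounds are polynomial, and a central question of the area is whether odd-hole-free graphs are polynomially $\chi$-bounded (see~\cite{Survey} for background). This does not follow formally from Theorem~\ref{thm-ss}, because Bria\'nski, Davies, and Walczak~\cite{BDW} constructed $\chi$-bounded classes that are not polynomially $\chi$-bounded.

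The starting point of this paper is the work of Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} on graphs that contain no Truemper configurations other than two special kinds of wheel. They proved that such graphs satisfy $\chi\leq 2\omega^4$. Their proof uses the absence of $K_{2,3}$, together with Ramsey's theorem, to find small cutsets. Excluding a complete bipartite graph has since led to polynomial bounds in much greater generality.

To describe these bounds, let an {\em $s$-biclique} in a graph be a pair of disjoint $s$-element vertex sets with all possible edges between them. The two sets need not be stable. Graphs with no $s$-biclique have degeneracy bounded by a polynomial in $s$ if they exclude all sufficiently long holes~\cite{Bonamy}, or a fixed tree~\cite{SSS}, or all subdivisions of a fixed graph~\cite{BBCD,GH}. The last of these results is a quantitative form of a theorem of K\"uhn and Osthus~\cite{KO}, and it covers all theta-free graphs.

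Each of these theorems works by finding a vertex of small degree, and so none of them applies to odd-hole-free graphs. Indeed, bipartite graphs of large girth contain no odd hole, no pyramid, and no prism, and they have no $2$-biclique, and yet their minimum degree and connectivity can be arbitrarily large.

For (odd hole, $K_{t,t}$)-free graphs, the case $t=2$ is settled by Theorem~\ref{thm-spgt}, since every antihole of length at least six contains $K_{2,2}$. To our knowledge, no polynomial bound was previously known even for (odd hole, $K_{2,3}$)-free graphs. The closest result that we know of is due to He, Shi, Wu, and Yao~\cite{HSWY}; it yields a quadratic bound when one further graph, the hammer, is excluded.

In this paper, we obtain a polynomial bound for every $t$. Our results are stated in subsections~\ref{sec:res1} and~\ref{sec:res2}. Section~\ref{sec:prelim} contains notation and some elementary lemmas, and the proofs occupy sections~\ref{sec:decomp}--\ref{sec:alg}.

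\subsection{Results: Partition theorems}\label{sec:res1}

Our main theorem states that an odd-hole-free graph without large bicliques is the union of a small number of perfect graphs.

\begin{theorem}\label{thm-odd}
Let $s\geq 2$ be an integer, and let $G$ be an odd-hole-free graph with no $s$-biclique. Then $V(G)$ can be partitioned into at most $33\,\omega(G)^2s^2$ sets, each of which induces a perfect graph.
\end{theorem}

Our second theorem concerns graphs in which thetas and wheels are allowed, while the other two kinds of Truemper configuration are excluded. All triangle-free graphs are of this type, and so here we cannot ask for the parts to be perfect.

\begin{theorem}\label{thm-pp}
For every integer $t\geq 2$, there is a polynomial $f_t$ such that the vertex set of every (pyramid, prism, $K_{t,t}$)-free graph $G$ can be partitioned into at most $f_t(\omega(G))$ sets, each of which induces a $K_5$-free graph.
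\end{theorem}

We derive both results from Theorem~\ref{thm-decomp}, which holds for all graphs. Roughly speaking, it partitions a graph into polynomially many parts so that, in each nontrivial component of a part, every vertex has many neighbors attached to a connected set elsewhere in the graph. These neighbors allow us to close paths into holes.

Several ingredients come from earlier work. Classifying vertices by their first neighbor in an ordering is the ``grading'' technique described in~\cite{Survey}. Comparing the parities of paths on the two sides of a cutset is central to~\cite{OddHoles}. The observation that few vertices can be almost complete to a large set is standard for graphs without bicliques (see, for instance,~\cite{SSS}).

The new point is the treatment of the recursion. The usual induction on the clique number multiplies the number of colors at each of its $\omega$ steps. In our recursion, the cost of a step is added to the out-degree of an auxiliary digraph, and this digraph is colored only once, at the end.

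\subsection{Results: $\chi$-Boundedness and algorithms}\label{sec:res2}

The following three theorems are proved in section~\ref{sec:chi}.

\begin{theorem}\label{thm-chi-s}
Let $s\geq 2$. Every odd-hole-free graph $G$ with no $s$-biclique satisfies
\[
\chi(G)\leq 33\,\omega(G)^3s^2\leq 264\,s^5.
\]
\end{theorem}

\begin{theorem}\label{thm-chi-t}
There is an absolute constant $c$ such that, for every $t\geq 2$, every (odd hole, $K_{t,t}$)-free graph $G$ satisfies $\chi(G)\leq (t\,\omega(G))^c$. Consequently, there is an absolute constant $\delta>0$ such that every odd-hole-free graph $G$ contains $K_t$ or $K_{t,t}$ for some $t\geq\chi(G)^\delta$.
\end{theorem}

\begin{theorem}\label{thm-pollyanna}
For every $t\geq 2$, every $\chi$-bounded hereditary class of (pyramid, prism, $K_{t,t}$)-free graphs is polynomially $\chi$-bounded.
\end{theorem}

In the terminology of~\cite{Pollyanna}, Theorem~\ref{thm-pollyanna} states that the class of (pyramid, prism, $K_{t,t}$)-free graphs is {\em Pollyanna}.

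We do not prove that the class of all odd-hole-free graphs is polynomially $\chi$-bounded. That question remains open, but by Theorem~\ref{thm-chi-t}, any hereditary subclass for which the answer is negative must contain every complete bipartite graph. Nor do we know the optimal exponent of $s$ in Theorem~\ref{thm-chi-s}; we observe in section~\ref{sec:chi} that it is at least $5/4$.

In section~\ref{sec:alg}, we show that a partition as in Theorem~\ref{thm-odd} can be found in polynomial time, even when $s$ is neither bounded nor given. This yields approximation algorithms for coloring and for the maximum weight clique and stable set problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

The set of neighbors of a vertex $v$ is denoted by $N(v)$, and the subgraph of $G$ induced by a set $X$ by $G[X]$. A graph is {\em nontrivial} if it has more than one vertex. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none are. The {\em length} of a path is its number of edges, and its {\em parity} is the parity of its length. A single vertex is a path of length zero. We allow some of the sets in a partition to be empty.

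When we say that $h_0,\dots,h_{n-1}$ is an antihole, subscripts are read modulo $n$, and the nonadjacent pairs are exactly the pairs $h_j,h_{j+1}$.

We write $R(k,\ell)$ for the least $n$ such that every $n$-vertex graph has a clique of size $k$ or a stable set of size $\ell$. By the Erd\H{o}s--Szekeres bound, $R(k,\ell)\leq\binom{k+\ell-2}{\ell-1}$.

\subsection{A few preliminary lemmas}

The four lemmas below are standard, and we include their short proofs.

\begin{lemma}\label{lem-outdeg}
Let $V$ be a finite set, and for each $v\in V$, let $S(v)\subseteq V\setminus\{v\}$ have size at most $k$. Then $V$ can be colored with $2k+1$ colors so that, for each $v\in V$, no element of $S(v)$ has the same color as $v$.
\end{lemma}
\begin{proof}
Form a graph on $V$ by joining each $v$ to all elements of $S(v)$. Every nonempty set $W\subseteq V$ spans at most $k|W|$ edges, and so some vertex of $W$ has at most $2k$ neighbors in $W$. The graph can therefore be colored greedily with $2k+1$ colors.
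\end{proof}

\begin{lemma}\label{lem-kst}
Let $G$ be a graph with no $s$-biclique, and let $P\subseteq V(G)$ have size $16s^2$. Then fewer than $s$ vertices $v$ of $G$ satisfy $|P\setminus N(v)|<16s$.
\end{lemma}
\begin{proof}
Any $s$ such vertices would have at least $16s^2-s(16s-1)=s$ common neighbors in $P$. Since no vertex is its own neighbor, this would give an $s$-biclique.
\end{proof}

\begin{lemma}\label{lem-parity}
Let $G$ be an odd-hole-free graph, and let $R,X\subseteq V(G)$ be anticomplete to each other, with $G[R]$ connected. Let $p,p'\notin R\cup X$ be distinct nonadjacent vertices, each with a neighbor in $R$. Then all induced paths between $p$ and $p'$ with interior in $X$ have the same parity.
\end{lemma}
\begin{proof}
Fix an induced path $Q$ between $p$ and $p'$ with interior in $R$. Each of the paths in question forms a hole together with $Q$, and so has the same parity as $Q$.
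\end{proof}

\begin{lemma}\label{lem-legs}
Let $K=\{u_1,u_2,u_3\}$ be a triangle in a graph $G$, and let $R$ be anticomplete to $K$, with $G[R]$ connected. Let $p_1,p_2,p_3\notin R\cup K$ each have a neighbor in $R$, and assume that $N(p_j)\cap K=\{u_j\}$ for all $j$. Then $G$ contains a pyramid or a prism.
\end{lemma}
\begin{proof}
Let $J$ be obtained from $G[R\cup K\cup\{p_1,p_2,p_3\}]$ by deleting the three edges of $K$. Then $J$ is connected, and $u_1,u_2,u_3$ have degree one in $J$. Let $Q$ be an induced path of $J$ between $u_1$ and $u_2$; note that $u_3\notin V(Q)$. Let $Q'$ be a shortest path of $J$ from $u_3$ to a vertex $x$ that has a neighbor in $Q$ (possibly $x=u_3$). Let $y$ and $y'$ be the first and the last neighbor of $x$ along $Q$. Both are interior vertices of $Q$.

If $y=y'$, then $V(Q)\cup V(Q')$ induces a subdivision of $K_{1,3}$ in $J$, with leaves $u_1,u_2,u_3$. If $y$ and $y'$ are distinct and nonadjacent, then the same holds after we delete the vertices of $Q$ strictly between $y$ and $y'$. In both cases, restoring the edges of $K$ gives a pyramid, because no vertex of $J$ has two neighbors in $K$. Finally, if $y$ and $y'$ are adjacent, then $x\neq u_3$, and $V(Q)\cup V(Q')$ induces a prism in $G$.
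\end{proof}

\section{A decomposition theorem for arbitrary graphs}\label{sec:decomp}

Let $F$ be a nontrivial connected graph. A {\em search} of $F$ is an ordering $b_1,\dots,b_n$ of $V(F)$ such that each of the sets $R_i=\{b_1,\dots,b_i\}$ induces a connected subgraph. Set $U_0=\{b_1\}$. For $i\geq 1$, let $U_i$ consist of the vertices other than $b_1$ whose first neighbor in the ordering is $b_i$. The sets $U_0,\dots,U_n$ partition $V(F)$, and we call them the {\em layers} of the search. We write $U_{\leq i}=U_0\cup\dots\cup U_i$, and we define $U_{<i}$ and $U_{>i}$ analogously. The index of the layer containing a vertex $v$ is denoted by $\lambda(v)$.

\begin{lemma}\label{lem-search}
With this notation, the following hold for all $i\geq 1$:
\begin{itemize}
\item[(a)] $b_i$ is complete to $U_i$;
\item[(b)] $R_i\subseteq U_{<i}$, and $R_i$ is anticomplete to $U_{>i}$;
\item[(c)] if a vertex of $U_{\leq i}$ has a neighbor in $U_{>i}$, then it lies outside $R_i$ and has a neighbor in $R_i$.
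\end{itemize}
\end{lemma}
\begin{proof}
Statement (a) and the second part of (b) hold by the definition of the layers. For $j\geq 2$, the vertex $b_j$ has a neighbor in $R_{j-1}$, and so $\lambda(b_j)<j$. Since $\lambda(b_1)=0$, the first part of (b) follows. By (b), a vertex as in (c) lies outside $R_i$. In particular, it is not $b_1$, and so it belongs to $U_j$ for some $j\in\{1,\dots,i\}$ and is adjacent to $b_j$.
\end{proof}

Fix a search of $F$ and an integer $m\geq 2$. An {\em $m$-anchoring} of a set $Y\subseteq V(F)$ assigns to each $v\in Y$ an integer $\tau(v)$ and a set $P(v)$ so that the following hold:
\begin{itemize}
\item[(A1)] $1\leq\tau(v)<\lambda(v)$, and $P(v)$ consists of $m$ neighbors of $v$ in $U_{\leq\tau(v)}$;
\item[(A2)] if $u,v\in Y$ are adjacent, then $\tau(v)\leq\lambda(u)$, and if equality holds, then $P(v)\subseteq U_{\tau(v)}$.
\end{itemize}

\begin{theorem}\label{thm-decomp}
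Let $G$ be a nonnull graph, let $\omega=\omega(G)$, and let $m\geq 2$ and $q\geq 0$ be integers. For each $m$-element set $P\subseteq V(G)$, let $D(P)$ be a set of at most $q$ vertices of $G$. Then $V(G)$ can be partitioned into at most $2\omega(\omega m+q)$ parts with the following property. Whenever $Y$ is the vertex set of a nontrivial component of the subgraph induced by a part, there exist a connected induced subgraph $F$ of $G$ with $Y\subseteq V(F)$, a search of $F$, and an $m$-anchoring of $Y$, such that $v\notin D(P(u))$ for all distinct $u,v\in Y$.
\end{theorem}
\begin{proof}
We recursively define a family of connected induced subgraphs of $G$, called {\em cells}. The cells of depth one are the components of $G$. For each nontrivial cell $F$ of depth $d$, we fix a search of $F$, and we declare the components of the subgraphs induced by its layers to be cells of depth $d+1$. Distinct cells of the same depth are disjoint, and the cells containing a given vertex are nested.

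\begin{quote}
\emph{(1) Every nontrivial cell has depth at most $\omega-1$.}
\end{quote}
\begin{proof}[Proof of (1)]
Each layer of a nontrivial cell $F$ has clique number less than $\omega(F)$. This is clear for $U_0$, and it follows from Lemma~\ref{lem-search}(a) for the other layers. Hence a cell of depth $d$ has clique number at most $\omega-d+1$. Since a nontrivial cell has an edge, (1) follows.
\end{proof}

A vertex $v$ is {\em heavy} in a nontrivial cell $F$ containing it if, in the search of $F$, it has at least $m$ neighbors in $U_{<\lambda(v)}$. The {\em level} of $v$ is the least depth of a cell in which $v$ is heavy. If there is no such cell, then the level of $v$ is $\omega$. By (1), all levels belong to $\{1,\dots,\omega\}$.

Let $v$ be a vertex of level $d$. We define a set $S(v)$ as follows. First, for every nontrivial cell of depth less than $d$ that contains $v$, we put into $S(v)$ all neighbors of $v$ that lie in earlier layers of that cell than $v$ does. This contributes at most $(d-1)(m-1)$ vertices. If $d=\omega$, then the definition is complete.

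Suppose that $d<\omega$, and consider the search of the cell of depth $d$ that contains $v$. Let $\tau(v)$ be the least $i$ such that $v$ has at least $m$ neighbors in $U_{\leq i}$. Since $v$ is heavy in this cell and $|U_0|<m$, we have $1\leq\tau(v)<\lambda(v)$. There are two cases.
\begin{itemize}
\item[(i)] If $v$ has at least $m$ neighbors in $U_{\tau(v)}$, then we let $P(v)$ consist of $m$ of them, and we add to $S(v)$ all neighbors of $v$ in $U_{<\tau(v)}$.
\item[(ii)] Otherwise, we let $P(v)$ consist of any $m$ neighbors of $v$ in $U_{\leq\tau(v)}$, and we add to $S(v)$ all neighbors of $v$ in $U_{\leq\tau(v)}$.
\end{itemize}
By the minimality of $\tau(v)$, at most $2(m-1)$ vertices are added in either case. Finally, we add $D(P(v))\setminus\{v\}$ to $S(v)$.

We now have $|S(v)|\leq\omega(m-1)+q$ for every vertex $v$. Color $V(G)$ as in Lemma~\ref{lem-outdeg}, and place two vertices in the same part when they have the same color and the same level. The number of parts is at most
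\[
\omega\big(2\omega(m-1)+2q+1\big)\leq 2\omega(\omega m+q).
\]

\begin{quote}
\emph{(2) If $u$ and $v$ are adjacent vertices of level $d$ in the same part, then $d<\omega$, and some cell of depth $d$ contains both $u$ and $v$.}
\end{quote}
\begin{proof}[Proof of (2)]
Let $F'$ be the deepest cell containing both $u$ and $v$. Since $u$ and $v$ are adjacent, the choice of $F'$ implies that they lie in different layers of $F'$, say with $u$ in the earlier one. If the depth of $F'$ were less than $d$, then $u$ would belong to $S(v)$, which is impossible because $u$ and $v$ have the same color. So the depth of $F'$ is at least $d$. The claim now follows from (1) and the fact that cells are nested.
\end{proof}

Let $Y$ be as in the statement of the theorem, and let $d$ be the common level of its vertices. Since $G[Y]$ is connected and nontrivial, (2) implies that $d<\omega$ and that $Y$ lies in a single cell $F$ of depth $d$. For all $v\in Y$, we defined $\tau(v)$ and $P(v)$ using the search of $F$, and they satisfy (A1).

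Let $u,v\in Y$ be adjacent. Then $u\notin S(v)$. If (i) applies to $v$, then $\lambda(u)\geq\tau(v)$ and $P(v)\subseteq U_{\tau(v)}$. If (ii) applies to $v$, then $\lambda(u)>\tau(v)$. Thus (A2) holds. Lastly, for distinct $u,v\in Y$ we have $v\notin S(u)$, and so $v\notin D(P(u))$.
\end{proof}

\section{A partition theorem for odd-hole-free graphs}\label{sec:odd}

In this section, we prove Theorem~\ref{thm-odd} by showing that the parts given by Theorem~\ref{thm-decomp} contain no antihole of length at least seven. We first exclude a configuration on at most six vertices. This configuration consists of a three-edge path whose ends are also joined by two-edge paths.

\begin{lemma}\label{lem-path}
Let $G$ be an odd-hole-free graph with no $s$-biclique, and fix a search of a nontrivial connected induced subgraph of $G$. Let $i\geq 1$, and let $X=\{a,b,c,d,w,w'\}\subseteq U_{>i}$ be such that:
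\begin{itemize}
\item $a,b,c,d$ is an induced path that contains neither $w$ nor $w'$;
\item $w$ is complete to $\{a,b,d\}$, and $w'$ is complete to $\{a,c,d\}$;
\item either $w=w'$, or $w$ is adjacent to $w'$ and nonadjacent to $c$.
\end{itemize}
Then there exist $u\in\{a,b,c,d\}$ and $v\in X\setminus\{u\}$ such that fewer than $16s$ vertices of $U_{\leq i}$ are adjacent to $u$ and nonadjacent to $v$.
\end{lemma}
\begin{proof}
Suppose that there is no such pair, and set $X_0=\{a,b,c,d\}$. The {\em trace} of a vertex $p\in U_{\leq i}$ is the set $N(p)\cap X$. A nonempty subset of $X$ is {\em popular} if it is the trace of at least $s$ vertices of $U_{\leq i}$.

For $A,B\subseteq X$, an {\em $(A,B)$-path} is an induced path $x_0,\dots,x_k$ of $G[X]$, with $k\geq 0$, whose only vertex in $A$ is $x_0$ and whose only vertex in $B$ is $x_k$. In particular, each vertex of $A\cap B$ is an $(A,B)$-path of length zero.

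\begin{quote}
\emph{(1) If $A$ and $B$ are distinct popular sets, then all $(A,B)$-paths have the same parity.}
\end{quote}
\begin{proof}[Proof of (1)]
Since $G$ has no $s$-biclique, there are nonadjacent vertices $p,p'\in U_{\leq i}$ with traces $A$ and $B$, respectively. By Lemma~\ref{lem-search}, the set $R_i$ is anticomplete to $X$, and both $p$ and $p'$ lie outside $R_i$ and have neighbors in $R_i$. Every $(A,B)$-path is the interior of an induced path between $p$ and $p'$. So (1) follows from Lemma~\ref{lem-parity}.
\end{proof}

\begin{quote}
\emph{(2) If $\{x,y,z\}\subseteq X$ is a triangle and $x\in X_0$, then some popular set contains $x$ and contains neither $y$ nor $z$.}
\end{quote}
\begin{proof}[Proof of (2)]
At least $16s$ vertices of $U_{\leq i}$ are adjacent to $x$ and nonadjacent to $y$. Since $|X|\leq 6$, these vertices have at most $16$ different traces. Hence some popular set $A$ contains $x$ but not $y$. In the same way, some popular set $B$ contains $x$ but not $z$.

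If neither $A$ nor $B$ is as required, then $z\in A\setminus B$ and $y\in B\setminus A$. But then $x$ is an $(A,B)$-path of length zero, and $z,y$ is an $(A,B)$-path of length one, contrary to (1).
\end{proof}

\begin{quote}
\emph{(3) Let $\{x,y,z\}\subseteq X$ be a triangle with $x,y\in X_0$, and let $A$ be a popular set such that $A\cap\{x,y,z\}=\{x\}$. Then every vertex of $A$ that is adjacent to $z$ is also adjacent to $y$.}
\end{quote}
\begin{proof}[Proof of (3)]
By (2), there is a popular set $B$ with $B\cap\{x,y,z\}=\{y\}$. Since $x,y$ is an $(A,B)$-path, (1) implies that all $(A,B)$-paths are odd. In particular, $A\cap B=\emptyset$. If some $x'\in A$ were adjacent to $z$ and nonadjacent to $y$, then $x',z,y$ would be an even $(A,B)$-path, a contradiction.
\end{proof}

Both $\{a,b,w\}$ and $\{d,c,w'\}$ are triangles. Using (2), choose popular sets $A$ and $B$ such that
\[
A\cap\{a,b,w\}=\{a\}\qquad\text{and}\qquad B\cap\{d,c,w'\}=\{d\}.
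\]
Since $d$ is adjacent to $w$ and nonadjacent to $b$, (3) gives $d\notin A$. Since $a$ is adjacent to $w'$ and nonadjacent to $c$, (3) gives $a\notin B$. We also have $w\notin B$. Indeed, if $w=w'$, then this holds by the choice of $B$; otherwise, $w$ is adjacent to $w'$ and nonadjacent to $c$, and (3) applies again. Thus $A\neq B$, and $a,w,d$ is an even $(A,B)$-path.

On the other hand, $A\cap X_0\subseteq\{a,c\}$ and $B\cap X_0\subseteq\{b,d\}$. Therefore, a shortest subpath of $a,b,c,d$ with one end in $A$ and the other in $B$ is an odd $(A,B)$-path. This contradicts (1).
\end{proof}

\begin{lemma}\label{lem-antihole}
Let $G$ be an odd-hole-free graph with no $s$-biclique. Let $Y$ be a set with an $m$-anchoring in a search of a nontrivial connected induced subgraph of $G$, and assume that $|P(u)\setminus N(v)|\geq 16s$ for all distinct $u,v\in Y$. Then $G[Y]$ contains no antihole of length at least seven.
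\end{lemma}
\begin{proof}
Suppose that $h_0,\dots,h_{n-1}$ is an antihole in $G[Y]$, with $n\geq 7$, and let $H$ be its vertex set. The following claim holds for every cyclic relabeling of the antihole.

\begin{quote}
\emph{(1) Let $X$ be one of the sets $\{h_1,\dots,h_6\}$ and $\{h_0,h_2,h_3,h_4,h_5\}$. There is no $j\geq 1$ such that $X\subseteq U_{>j}$ and $\tau(h_k)\leq j$ for all $k\in\{2,3,4,5\}$.}
\end{quote}
\begin{proof}[Proof of (1)]
Suppose that $j$ is such an index. Set $(a,b,c,d)=(h_3,h_5,h_2,h_4)$. For the first choice of $X$, set $w=h_1$ and $w'=h_6$; for the second, set $w=w'=h_0$. Since $n\geq 7$, the three adjacency conditions of Lemma~\ref{lem-path} are satisfied.

For all $u\in\{a,b,c,d\}$ and $v\in X\setminus\{u\}$, the set $P(u)\setminus N(v)$ has at least $16s$ elements. By (A1), these are neighbors of $u$ in $U_{\leq j}$. This contradicts Lemma~\ref{lem-path}.
\end{proof}

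Let $i=\min\{\lambda(h)\mid h\in H\}$, and set $L=H\cap U_i$. By (A1), we have $i\geq 2$, and $\tau(h)\leq i-1$ for all $h\in L$. By (A2), every $h\in H$ that has a neighbor in $L$ satisfies $\tau(h)\leq i$, and if equality holds, then $P(h)\subseteq U_i$.

\begin{quote}
\emph{(2) Every vertex of $H\setminus L$ has a neighbor in $L$.}
\end{quote}
\begin{proof}[Proof of (2)]
Suppose first that $|L|=1$, say $L=\{h_0\}$. Then $\{h_1,\dots,h_6\}\subseteq U_{>i}$. Each of $h_2,h_3,h_4,h_5$ is adjacent to $h_0$, and so its $\tau$-value is at most $i$. This contradicts (1), with $j=i$. Thus $|L|\geq 2$.

Now suppose that some vertex of $H\setminus L$, say $h_0$, has no neighbor in $L$. Then $L=\{h_1,h_{n-1}\}$, and so $\{h_0,h_2,h_3,h_4,h_5\}\subseteq U_{>i}$. The vertex $h_2$ is adjacent to $h_{n-1}$, and $h_3,h_4,h_5$ are adjacent to $h_1$. Hence their $\tau$-values are at most $i$, and we again contradict (1), with $j=i$.
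\end{proof}

By (2), we have $\tau(h)\leq i$ for all $h\in H$. Set $Z=\{h\in H\mid\tau(h)=i\}$. Then $Z\subseteq U_{>i}$, and $P(z)\subseteq U_i$ for all $z\in Z$.

\begin{quote}
\emph{(3) $Z$ is a stable set.}
\end{quote}
\begin{proof}[Proof of (3)]
Suppose that $z,z'\in Z$ are adjacent. The sets $P(z)\setminus N(z')$ and $P(z')\setminus N(z)$ are disjoint subsets of $U_i$, each of size at least $s$. Since $G$ has no $s$-biclique, some vertex $p$ of the first set is nonadjacent to some vertex $p'$ of the second. By Lemma~\ref{lem-search}, $b_i$ is complete to $\{p,p'\}$ and anticomplete to $\{z,z'\}$. So $b_i,p,z,z',p',b_i$ is a hole of length five, a contradiction.
\end{proof}

By (3), $Z$ is included in a set of two consecutive vertices of the antihole, and we may assume that $Z\subseteq\{h_{n-1},h_0\}$. Since $n\geq 7$, none of $h_2,h_3,h_4,h_5$ belongs to $Z$, and so their $\tau$-values are at most $i-1$. As $H\subseteq U_{>i-1}$, this contradicts (1), with $j=i-1$.
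\end{proof}

We can now prove our main theorem, which we restate.

\begin{restate-odd}
Let $s\geq 2$ be an integer, and let $G$ be an odd-hole-free graph with no $s$-biclique. Then $V(G)$ can be partitioned into at most $33\,\omega(G)^2s^2$ sets, each of which induces a perfect graph.
\end{restate-odd}
\begin{proof}
We may assume that $G$ is nonnull. Set $\omega=\omega(G)$, $m=16s^2$, and $q=s$. For each $m$-element set $P\subseteq V(G)$, let
\[
D(P)=\{v\in V(G)\mid |P\setminus N(v)|<16s\}.
\]
By Lemma~\ref{lem-kst}, $|D(P)|\leq q$. Since $\omega s\geq 2$, the partition given by Theorem~\ref{thm-decomp} has at most
\[
2\omega(16\omega s^2+s)\leq 33\,\omega^2s^2
\]
parts.

An antihole of length at least seven is connected. If a part contained one, then so would one of its nontrivial components, contrary to Lemma~\ref{lem-antihole}. An antihole of length five is an odd hole, and $G$ has none. Thus no part contains an odd hole or an odd antihole, and by Theorem~\ref{thm-spgt}, every part induces a perfect graph.
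\end{proof}

\section{A partition theorem for (pyramid, prism)-free graphs}\label{sec:pp}

In this section, we prove Theorem~\ref{thm-pp}. Parity arguments are not available here. Instead, we use the fact that for fixed $t$, Lemma~\ref{lem-kst} can be strengthened by the usual double counting.

\begin{lemma}\label{lem-sparse}
Let $G$ be a $K_{t,t}$-free graph, let $\omega=\omega(G)$, and let $P\subseteq V(G)$ have size $m=6\cdot 2^{6t}R(\omega+1,t)$. Then fewer than $R(\omega+1,6t)$ vertices of $G$ have at least $m/3$ neighbors in $P$.
\end{lemma}
\begin{proof}
Otherwise, there is a stable set $W$ of $6t$ such vertices, and then $\sum_{p\in P}|N(p)\cap W|\geq 2tm$. Let $P'$ be the set of vertices of $P$ that have at least $t$ neighbors in $W$. The sum is at most $6t|P'|+tm$, and so $|P'|\geq m/6$.

Since $W$ has $2^{6t}$ subsets, some $t$-element subset of $W$ is complete to at least $R(\omega+1,t)$ vertices of $P'$. Among these vertices there is a stable set of size $t$. So $G$ contains $K_{t,t}$, a contradiction.
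\end{proof}

\begin{restate-pp}
For every integer $t\geq 2$, there is a polynomial $f_t$ such that the vertex set of every (pyramid, prism, $K_{t,t}$)-free graph $G$ can be partitioned into at most $f_t(\omega(G))$ sets, each of which induces a $K_5$-free graph.
\end{restate-pp}
\begin{proof}
Let $\omega$ and $m$ be as in Lemma~\ref{lem-sparse}, and set $q=R(\omega+1,6t)$. For each $m$-element set $P$, let $D(P)$ be the set of vertices with at least $m/3$ neighbors in $P$. By Lemma~\ref{lem-sparse}, we may apply Theorem~\ref{thm-decomp}. For fixed $t$, the number $2\omega(\omega m+q)$ is bounded by a polynomial in $\omega$.

Let $Y$ be the vertex set of a nontrivial component of a part, together with the search and the anchoring given by Theorem~\ref{thm-decomp}. It suffices to show that $G[Y]$ is $K_5$-free.

\begin{quote}
\emph{(1) If $K\subseteq Y$ is a clique and $\tau(u)\leq j<\lambda(u)$ for all $u\in K$, then $|K|\leq 2$.}
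\end{quote}
\begin{proof}[Proof of (1)]
Suppose that $u_1,u_2,u_3\in K$ are distinct. For each $k\in\{1,2,3\}$, each of the two vertices other than $u_k$ has fewer than $m/3$ neighbors in $P(u_k)$. Hence some $p_k\in P(u_k)$ is adjacent to neither of them.

By (A1), we have $j\geq 1$ and $p_k\in U_{\leq j}$. By Lemma~\ref{lem-search}, $R_j$ is anticomplete to $\{u_1,u_2,u_3\}$, and each $p_k$ lies outside $R_j$ and has a neighbor in $R_j$. Lemma~\ref{lem-legs} now gives a pyramid or a prism, a contradiction.
\end{proof}

Let $K$ be a nonempty clique of $G[Y]$, and let $i=\min\{\lambda(u)\mid u\in K\}$. By (A1), claim (1) applies to $K\cap U_i$, with $j=i-1$. By (A2), it applies to $K\setminus U_i$, with $j=i$. Hence $|K|\leq 4$.
\end{proof}

\section{$\chi$-Boundedness}\label{sec:chi}

\begin{proof}[Proof of Theorem~\ref{thm-chi-s}]
Each of the parts given by Theorem~\ref{thm-odd} can be colored with $\omega(G)$ colors, and this proves the first inequality. A clique of size $2s$ would give an $s$-biclique, and so $\omega(G)<2s$. This proves the second.
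\end{proof}

A $K_{t,t}$-free graph with clique number $\omega$ has no $R(\omega+1,t)$-biclique, because each side of such a biclique would include a stable set of size $t$. Thus Theorem~\ref{thm-chi-s} already gives the explicit bound
\[
\chi\leq 33\,\omega^3\binom{\omega+t-1}{t-1}^{2}
\]
for (odd hole, $K_{t,t}$)-free graphs. To make the exponent independent of $t$, we use the following theorem of Chudnovsky, Scott, Seymour, and Spirkl.

\begin{theorem}\cite{C5}\label{thm-eh}
There exists $\varepsilon>0$ such that every $C_5$-free graph on $n$ vertices has a clique or a stable set of size at least $n^\varepsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-chi-t}]
Let $G$ be a nonnull (odd hole, $K_{t,t}$)-free graph, let $\omega=\omega(G)$, and set $s=\lceil(t\omega)^{1/\varepsilon}\rceil$, with $\varepsilon$ as in Theorem~\ref{thm-eh}. Every set of $s$ vertices includes a clique or a stable set of size at least $t\omega$. Since $t\omega>\omega$, it includes a stable set of size $t$. So $G$ has no $s$-biclique, and Theorem~\ref{thm-chi-s} gives
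\[
\chi(G)\leq 132\,\omega^3(t\omega)^{2/\varepsilon}\leq(t\omega)^{c},
\]
where $c=11+2/\varepsilon$. (The last inequality uses $t\omega\geq 2$.)

For the second statement, we may assume that $G$ has an edge. Let $k\geq 2$ be the largest integer such that $G$ contains $K_k$ or $K_{k,k}$. The first statement, applied with $t=k+1$, gives $\chi(G)\leq(k(k+1))^c\leq k^{3c}$. So we may take $\delta=1/(3c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pollyanna}]
Since the class is $\chi$-bounded, there is an integer $k$ such that all its $K_5$-free members are $k$-colorable. Since it is hereditary, Theorem~\ref{thm-pp} implies that every member $G$ satisfies $\chi(G)\leq k f_t(\omega(G))$.
\end{proof}

Erd\H{o}s's deletion method shows that the bound in Theorem~\ref{thm-chi-s} cannot be made linear in $s$. Consider the random graph on $n$ vertices with edge probability $p=n^{-4/5}$, and set $s=\lceil 3n^{4/5}\ln n\rceil$. The expected number of cycles of length at most five is at most $n/10+o(n)$. The probability that some two $s$-element sets are anticomplete is at most $n^{2s}e^{-ps^2}=o(1)$.

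For large $n$, deleting one vertex from each short cycle therefore yields a graph of girth at least six, with at least $n/2$ vertices, in which no two $s$-element sets are anticomplete. Its complement $G$ has no $s$-biclique, no hole of length five, and no stable set of size three. Consequently, $G$ is odd-hole-free, and $\chi(G)\geq n/4=s^{5/4-o(1)}$.

\section{Algorithms}\label{sec:alg}

For a graph $G$, let $s(G)$ be the least integer $s\geq 2$ such that $G$ has no $s$-biclique. We use two known results. Perfect graphs can be recognized in polynomial time~\cite{BergeRec}. Moreover, an optimal coloring, a maximum weight clique, and a maximum weight stable set of a perfect graph can be found in polynomial time~\cite{GLS}.

\begin{theorem}\label{thm-alg}
There is an algorithm with the following specifications, where $r(G)=33\,\omega(G)^2s(G)^2$:
\begin{itemize}
\item Input: An odd-hole-free graph $G$ with nonnegative rational vertex weights;
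\item Output: A partition of $V(G)$ into at most $r(G)$ sets that induce perfect graphs, together with a coloring, a clique, and a stable set that are each within a factor of $r(G)$ of the optimum;
\item Running time: Polynomial in the size of the input.
\end{itemize}
\end{theorem}
\begin{proof}
For $s=2,3,\dots$ in turn, we run the construction from the proof of Theorem~\ref{thm-decomp}, with $m$ and $D(P)$ as in the proof of Theorem~\ref{thm-odd}. This construction does not require the value of $\omega(G)$, and it evaluates $D(P)$ for at most one set $P$ per vertex. We color the auxiliary graph of Lemma~\ref{lem-outdeg} greedily along a degeneracy ordering. Each run takes polynomial time.

We stop at the first $s$ for which all the computed sets $D(P(v))$ have size at most $s$ and all the parts induce perfect graphs. By section~\ref{sec:odd}, this happens for some $s\leq s(G)$, and the number of nonempty parts is then at most $r(G)$.

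Finally, we solve the three optimization problems exactly on each part. We combine the colorings using disjoint sets of colors, and we return the heaviest clique and the heaviest stable set found. Each part needs at most $\chi(G)$ colors, and any clique or stable set of $G$ has at least a $1/r(G)$ fraction of its weight in a single part. The approximation guarantees follow.
\end{proof}

\end{document}
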